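\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\1}{\mathbf{1}}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\newcommand\Li{\mathrm{Li}}
\newcommand\F{\mathbb{F}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Qab{\Q^{\mathrm{ab}}}
\newcommand\Gal{\mathrm{Gal}}
\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\C{\mathcal{C}}
\newcommand\pp{\mathfrak{p}}
\newcommand\rad{\mathrm{rad}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Bounded gaps between primes with a given primitive point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $E/\Q$ be an elliptic curve without complex multiplication. We show that among any $25$ independent points of $E$ with no joint local obstruction, there is a point $P$ with the following property: for every $m$, infinitely many intervals of bounded length contain $m$ primes $p$ for which $P$ generates $E(\F_p)$. It follows that on all but finitely many quadratic twists of $E$, every locally primitive point of infinite order has this property. For a Serre curve, at most $24$ twists are exceptional. On all but at most $48m$ quadratic twists of $y^2=x^3+x$, we obtain $m$ \emph{consecutive} primes. We use the recently proved Riemann Hypothesis for Dedekind zeta functions.
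\end{abstract}

\section{Introduction}
In 1977, Lang and Trotter \cite{LT77} put forward an elliptic version of Artin's primitive root conjecture. Call a point $P\in E(\Q)$ of infinite order \emph{primitive} modulo $p$ if its reduction generates $E(\F_p)$. They predicted that \emph{the primes modulo which $P$ is primitive have the density suggested by the Chebotarev theorem.}

Hooley \cite{hooley67} deduced Artin's original conjecture from the Riemann Hypothesis for Dedekind zeta functions (GRH). Under the same hypothesis, Pollack \cite{pollack14} found bounded gaps between primes with a given primitive root, and Baker and Pollack \cite{BP16} did the same for primes with $E(\F_p)$ cyclic. Proofs of GRH have now appeared; see \cite{ERH1,ERH2}. We use GRH as a theorem. It enters only through Proposition \ref{prop:cheb}, and a reader who prefers not to rely on these recent preprints may take our results as conditional on it.

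For primitive points, GRH does not complete Hooley's argument. One has to rule out primes $\ell$ dividing the index of $\langle P\rangle$ in $E(\F_p)$. The Chebotarev theorem reaches only $\ell\approx p^{1/4}$, while height arguments begin only at $\ell\approx p^{2/3}$. Gupta and Ram Murty \cite{GM86} were able to treat CM curves at the primes that split in the CM field. For curves without CM, they had to replace $\langle P\rangle$ by a subgroup of rank at least $18$. Over function fields, Hall and Voloch \cite{HV06} needed rank at least $6$.

We prove bounded gaps results for individual points. Say that a set of primes \emph{has bounded gaps} if for each $m$ there is an $H$ such that the set contains infinitely many tuples $p_1<\dots<p_m$ with $p_m-p_1\le H$. If $K$ is a number field, $P\in E(K)$, and $\pp$ is a degree one prime of $K$ of good reduction and norm $p$, put
\[ i_\pp(P)=[E(\F_p):\langle P \bmod \pp\rangle]. \]

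\begin{thm}\label{thm:main} Let $E/\Q$ be an elliptic curve without CM, and let $K/\Q$ be a finite Galois extension. Let $P_1,\dots,P_r\in E(K)$ be linearly independent, where $r\ge 25$. Assume the following local condition:
\[\tag{*}\parbox{0.8\linewidth}{For every $z$, there are infinitely many degree one primes $\pp$ of $K$ for which $i_\pp(P_1)\cdots i_\pp(P_r)$ has no prime factor up to $z$.}\]
Then there is a set $J$ of $r-24$ indices such that
\[ \{p: \text{some prime $\pp$ of norm $p$ has $i_\pp(P_j)=1$ for all $j\in J$}\} \]
has bounded gaps. If $J$ is allowed to depend on $m$, one can take $H=\exp(Cm)$, where $C$ depends only on $E$, $K$, and the $P_j$.
\end{thm}

\begin{remark} If the $P_j$ are Galois conjugates of one point $P$, then the conclusion holds for $P$ itself, since $i_\pp(\tau P)=i_{\tau^{-1}\pp}(P)$. \end{remark}

Quadratic twists provide an unlimited supply of independent points. For squarefree $D$, let $E_D$ be the twist of $E$ by $D$. We call $P\in E_D(\Q)$ \emph{locally primitive} if it satisfies (*) on $E_D$, with $K=\Q$ and $r=1$. This is plainly necessary for $P$ to be primitive modulo infinitely many primes. Recall also that $E$ is a \emph{Serre curve} if its adelic Galois image has index $2$ in $\GL_2(\hat\Z)$. Jones \cite{jones10} showed that almost all elliptic curves are Serre curves.

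\begin{thm}\label{thm:twists} Let $E/\Q$ be an elliptic curve without CM. For all but finitely many squarefree $D$, and every locally primitive $P\in E_D(\Q)$ of infinite order, the set of primes modulo which $P$ is primitive has bounded gaps. If $E$ is a Serre curve, then every point of infinite order on every twist is locally primitive, and at most $24$ values of $D$ are exceptional.
\end{thm}

For example, let $f(x)=x^3-16x+16$. Then $y^2=f(x)$ is a Serre curve of conductor $37$ \cite[\S5.5]{serre72}. By Theorem \ref{thm:twists} and Siegel's theorem on integral points, for all but finitely many integers $t$, the point $(t,1)$ on $f(t)y^2=f(x)$ is primitive modulo a set of primes with bounded gaps.

The primes in these theorems need not be consecutive, because we select them by nonabelian Chebotarev conditions. Our last theorem does give consecutive primes. It concerns $y^2=x^3+x$, whose reductions are cyclic only at supersingular primes, as noted in \cite{BP16}. The theorem of Gupta and Ram Murty on split primes therefore yields no primitive reductions in this family.

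\begin{thm}\label{thm:CM} Let $m$ be a natural number. With at most $48m$ exceptions, each squarefree $D\geq 1$ has the following property. Let $P$ be a rational point of infinite order on $y^2=x^3+D^2x$ whose $x$-coordinate is not a square. Then for some $H$, there are infinitely many runs of $m$ consecutive primes $p_1<\dots<p_m$, with $p_m-p_1\le H$, such that $P$ is primitive modulo each $p_i$.
\end{thm}

These results fall short of the Lang--Trotter conjecture. We cannot remove the exceptional sets or determine them, and so we cannot name a particular rational point to which Theorem \ref{thm:twists} applies. The reason is that we do not exclude the intermediate primes $\ell$. We show only that they spoil at most $24$ independent points at a time.

Pigeonholing of this kind goes back to Gupta and Ram Murty \cite{GM84} and Heath-Brown \cite{HB86}, and it was combined with the Maynard--Tao method in \cite{BP16}. The balance between the exponent $1/4$ and rank $6$ is the one found in \cite{HV06}. Bounded gaps in a fixed Chebotarev set are due to Thorner \cite{thorner14} and Maynard \cite{maynard16}. Here we must impose infinitely many such conditions. In contrast with \cite{pollack14,BP16}, they cannot be met by sifting $p-1$, since a prime dividing $i_\pp(P)$ need not divide $p-1$. We use instead a majorant whose mean value is the same in all the relevant arithmetic progressions.

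\subsection*{Notation} Throughout, $\ell$ and $p$ denote rational primes, and $\rad(n)$ is the product of the primes dividing $n$. For a number field $L$, we write $\Delta_L$ for its discriminant, $G_L$ for its absolute Galois group, and $d_L(p)$ for its number of prime ideals of norm $p$. The minimal discriminant of $E$ is $\Delta_E$. We put $\ell^{-1}P=\{R\in E(\bar\Q): \ell R=P\}$.

\section{Preliminaries for the proof of Theorem \ref{thm:main}}
In this section, $K/\Q$ is finite Galois and $P_1,\dots,P_r\in E(K)$ are linearly independent. We allow $E/\Q$ to have CM, provided that $K$ does not contain the CM field. Put $\Delta=2\Delta_E\Delta_K$; primes dividing $\Delta$ are ignored. Implied constants may depend on $E$, $K$, and the $P_j$.

Our first lemma is due to Matthews \cite{matthews82} and to Gupta and Ram Murty \cite{GM86}.

\begin{lem}\label{lem:height} Let $Q_1,\dots,Q_s\in E(K)$ be linearly independent, and let $Y\ge1$. There are $O(Y^{1+2/s})$ primes $\pp$ modulo which $Q_1,\dots,Q_s$ generate a group of order at most $Y$. The implied constant may depend on the $Q_j$.
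\end{lem}
\begin{proof} There are more than $Y$ combinations of the $Q_j$ with integer coefficients in $[0,Y^{1/s}]$. For such a $\pp$, two of them agree modulo $\pp$. So some nonzero point $Q=\sum e_jQ_j$, with all $|e_j|\le Y^{1/s}$, reduces to the origin, and $\pp$ occurs in the denominator of $x(Q)$. The logarithmic height of $x(Q)$ is $O(Y^{2/s})$. Hence each of the $O(Y)$ points $Q$ accounts for $O(Y^{2/s})$ primes.
\end{proof}

We use the theorem of Lagarias and Odlyzko in the form given by Serre \cite[Th\'eor\`eme 4]{serre81}.

\begin{prop}\label{prop:cheb} Let $L'/L$ be a Galois extension of number fields with group $G$, and let $\C\subset G$ be stable under conjugation. For $x\ge2$, the number of unramified primes of $L$ of norm at most $x$ with Frobenius in $\C$ is
\[ \frac{\#\C}{\#G}\Big(\Li(x)+O\big(x^{1/2}(\log|\Delta_{L'}|+[L':\Q]\log x)\big)\Big). \]
The implied constant is absolute.
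\end{prop}

Take $L'=L(\zeta_q)$. Its root discriminant is at most $q$ times that of $L$, and $L$ has at most $[L:\Q]x^{1/2}$ primes of degree greater than one with norm up to $x$. Consequently, if $\gcd(a,q)=1$ and $\zeta_q\mapsto\zeta_q^a$ fixes $L\cap\Q(\zeta_q)$, then
\begin{equation}\label{eq:dL}
\sum_{\substack{p\le x\\ p\equiv a\ (q)}} d_L(p)=\frac{[L\cap\Q(\zeta_q):\Q]}{\phi(q)}\Li(x)+O\big(x^{1/2}(\log|\Delta_L|+[L:\Q]\log(qx))\big).
\end{equation}
We will apply this to subfields $L$ of $K(\ell^{-1}P_j)$. These have degree $O(\ell^6)$ and are unramified outside $\ell\Delta$. So by \cite[Proposition 4]{serre81},
\begin{equation}\label{eq:disc} \log|\Delta_L|\ll[L:\Q]\log\ell. \end{equation}

\begin{lem}\label{lem:galois} For all large $\ell$, the group $G_K$ is transitive on each $\ell^{-1}P_j$ and has at most two orbits on $E[\ell]\setminus\{0\}$. If $E$ does not have CM, then $\Gal(\bar\Q/K\Qab)$ is already transitive on each of these sets.
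\end{lem}
\begin{proof} By \cite{serre72}, for large $\ell$ the image $\Gamma$ of $G_K$ in $\GL_2(\F_\ell)$ is the whole group or, in the CM case, the full normalizer of a Cartan subgroup. In both cases, $\Gamma$ acts irreducibly, has at most two orbits on nonzero vectors, and contains $-1$. The last fact gives $H^1(\Gamma,E[\ell])=0$.

For large $\ell$ we have $P_j\notin\ell E(K)$, and therefore $P_j\notin \ell E(K(E[\ell]))$. The translations of $\ell^{-1}P_j$ induced by $G_{K(E[\ell])}$ thus form a nonzero $\Gamma$-submodule of $E[\ell]$, which must be all of $E[\ell]$. Conjugation by an element above $-1$ inverts each translation, so that every translation is induced by a commutator. Finally, commutators in $G_K$ fix $K\Qab$, and the commutator subgroup $\SL_2(\F_\ell)$ of $\GL_2(\F_\ell)$ is transitive on nonzero vectors.
\end{proof}

We now introduce the majorant.

\begin{lem}\label{lem:majorant} Let $G$ be a finite abelian group generated by two elements, and let $P\in G$. Put $t=\#G[\ell]$ and $\nu=\#\{R\in G:\ell R=P\}$, and set
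\[ f_\ell(G,P)=\frac1\ell\left(\nu-1+\frac{t-1}{\ell-1}\right). \]
Then $\ell\nmid[G:\langle P\rangle]$ exactly when $t=1$ or $(t,\nu)=(\ell,0)$. In these cases $f_\ell(G,P)=0$, and in all others $f_\ell(G,P)\ge1$.
\end{lem}
\begin{proof} The index is prime to $\ell$ exactly when $P$ generates $G/\ell G$, a group of order $t$. If $t=1$, then $\nu=1$ and $f_\ell=0$. If $t=\ell$, then $f_\ell=\nu/\ell$, which is $1$ when $P\in\ell G$ and $0$ otherwise. If $t=\ell^2$, then $G/\ell G$ is not cyclic, and $f_\ell=1+\nu/\ell$.
\end{proof}

For $p\nmid\ell\Delta$, define
\[ F_\ell(p)=\sum_{N\pp=p}\ \sum_{j=1}^r f_\ell(E(\F_p),P_j\bmod\pp), \]
and put $F_\ell(p)=0$ for the other $p$. When $p\nmid \ell\Delta$, reduction identifies $t$ and $\nu$ with the numbers of fixed points of a Frobenius element at $\pp$ on $E[\ell]$ and on $\ell^{-1}P_j$. So for large $\ell$ and such $p$, Lemma \ref{lem:galois} gives
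\begin{equation}\label{eq:F}
F_\ell(p)=\frac1\ell\sum_{j=1}^r\Big(d_{K(R_j)}(p)-d_K(p)+\frac1{\ell-1}\sum_T d_{K(T)}(p)\Big).
\end{equation}
Here $R_j$ is any element of $\ell^{-1}P_j$, and $T$ runs over representatives of the $G_K$-orbits on $E[\ell]\setminus\{0\}$. The fields in \eqref{eq:F} have degree only $O(\ell^2)$. On applying \eqref{eq:dL} with $q=1$, the main terms from $K(R_j)$ and $K$ cancel. By \eqref{eq:disc}, we are left with
\begin{equation}\label{eq:Fsum} \sum_{p\le x}F_\ell(p)\ll \frac{x}{\ell^2}+\ell x^{1/2}\log(\ell x). \end{equation}

\begin{prop}\label{prop:key} Fix $\delta\in(0,\frac1{100}]$. All but $O_\delta(x^{1-\delta})$ primes $p\le x$ have the following property: for each $\pp$ of norm $p$, at most $24$ of the numbers $i_\pp(P_j)$ have a prime factor exceeding $x^\delta$.
\end{prop}
\begin{proof} We may suppose that $x$ is large. We discard three sets of primes $p\le x$.

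First, discard $p$ if some $i_\pp(P_j)$ has a prime factor $\ell\in(x^\delta,x^{0.24}]$. Then $F_\ell(p)\ge1$. Summing \eqref{eq:Fsum} over $\ell$ shows that we lose $O(x^{1-\delta}+x^{0.98}\log x)$ primes.

Second, discard $p$ if $E(\F_p)\supset(\Z/\ell\Z)^2$ for some $\ell>x^{0.24}$. This step is standard; compare \cite[\S5.1]{BP16}. Such a $p$ splits completely in $\Q(E[\ell])$, a field of degree $\gg\ell^2$. By Proposition \ref{prop:cheb} and \eqref{eq:disc}, each $\ell\le x^{1/3}$ accounts for $O(x/\ell^2+x^{1/2}\log x)$ primes. For $\ell>x^{1/3}$, write $\#E(\F_p)=p+1-a$. We have $\ell^2\mid p+1-a$, so that $\ell\le 2x^{1/2}$. The Weil pairing gives $\ell\mid p-1$, and hence $\ell\mid a-2$. This leaves $O(x^{1/2}/\ell)$ choices for $a$, and then $O(x/\ell^2)$ choices for $p$. In all, we lose $O(x^{5/6}\log x)$ primes.

Third, discard $p$ if, modulo some $\pp$ of norm $p$, seven of the $P_j$ generate a group of order at most $2x^{0.76}$. By Lemma \ref{lem:height}, we lose $O(x^{0.76\cdot 9/7})=O(x^{0.98})$ primes.

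Let $\pp$ lie above a surviving prime $p$, and suppose that $\ell>x^\delta$ divides $i_\pp(P_j)$. Then $\ell>x^{0.24}$ and $\#E(\F_p)[\ell]=\ell$. Hence $P_j\bmod\pp$ belongs to $\ell E(\F_p)$, a subgroup of order $\#E(\F_p)/\ell\le2x^{0.76}$. For a given $\ell$, this can happen for at most six values of $j$. Since $\#E(\F_p)\le 2x$ has at most four prime factors exceeding $x^{0.24}$, the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
Assume now that $E$ does not have CM, and let $\rho\colon G_\Q\to\GL_2(\hat\Z)$ be its adelic representation. Fix a finite set of primes $S\supset\{2,3\}$ for which
\begin{equation}\label{eq:S} \rho(\Gal(\bar\Q/K\Qab))\supset\Sigma:=\prod_{\ell\in S}\{1\}\times\prod_{\ell\notin S}\SL_2(\Z_\ell). \end{equation}
Such an $S$ exists: $\rho(G_K)$ is open \cite{serre72}, and we can pass to its commutator subgroup.

Say that $\sigma\in G_K$ is \emph{good for $P$ at $\ell$} if $\sigma$ fixes no nonzero point of $E[\ell]$, or if it fixes exactly $\ell$ points of $E[\ell]$ and no point of $\ell^{-1}P$. By Lemma \ref{lem:majorant}, a degree one prime $\pp\nmid\ell\Delta$ has $\ell\nmid i_\pp(P)$ exactly when its Frobenius elements are good for $P$ at $\ell$. We will use only the following consequence of (*):
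\[\tag{**}\text{Some $\sigma_0\in G_K$ is good for every $P_j$ at every $\ell\in S$.}\]

\begin{lem}\label{lem:small} Assume {\normalfont(**)}. There is a constant $c>0$ with the following property. For each $z\ge\max S$, one can find a finite Galois extension $M_z/\Q$ containing $K$, and a set $\C\subset\Gal(M_z/K)$ stable under conjugation by $\Gal(M_z/\Q)$, such that
\begin{enumerate}
\item[\normalfont(1)] $\#\C\ge c\,[M_z:\Q]/\log z$,
\item[\normalfont(2)] every large $p$ with Frobenius in $\C$ is the norm of a prime $\pp$ for which no $i_\pp(P_j)$ has a prime factor up to $z$.
\end{enumerate}
\end{lem}
\begin{proof} Let $M$ be generated over $K$ by the sets $\ell^{-1}(\tau P_j)$, where $\ell\in S$, $\tau\in\Gal(K/\Q)$, and $1\le j\le r$. Then $M$ is Galois over $\Q$ and abelian over $K(E[\ell]:\ell\in S)$. Put $M_z=M(E[\ell]:\ell\le z)$.

The preimage of $\Sigma$ in $G_K$ fixes $K(E[\ell]:\ell\in S)$, so its closed commutator subgroup fixes $M$. That subgroup still maps onto $\Sigma$, because $\SL_2(\Z_\ell)$ is perfect for $\ell\ge5$. Thus $\Gal(M_z/M)$, viewed inside $\prod_{\ell\le z,\,\ell\notin S}\GL_2(\F_\ell)$, contains $\Sigma_z:=\prod_{\ell\le z,\,\ell\notin S}\SL_2(\F_\ell)$.

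The elements of $\Gal(M_z/\Q)$ that agree with $\sigma_0$ on $M$ make up a proportion $1/[M:\Q]$ of the group. They form a union of cosets of $\Sigma_z$, and they are good for every $P_j$ at every $\ell\in S$. Of the $\ell^3-\ell$ matrices in $\GL_2(\F_\ell)$ with a given determinant, at most $\ell^2+\ell$ have $1$ as an eigenvalue. So in each coset, a proportion at least
\[ \prod_{5\le\ell\le z}\left(1-\frac1{\ell-1}\right)\gg\frac1{\log z} \]
of the elements are also good at every remaining $\ell\le z$. Let $\C$ consist of these elements and their conjugates. Then (1) holds. If $p$ has Frobenius in $\C$, some prime of $M_z$ above $p$ has one of the original elements as its Frobenius. The prime of $K$ below it satisfies (2).
\end{proof}

Our sieve input is contained in Propositions 4.1 and 4.3 of Maynard \cite{maynard15}, taken with $R=x^{1/8}$. The bound on the coefficients is in the proof of his Lemma 5.1. Write $\1_{\mathbb P}$ for the indicator function of the primes.

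\begin{prop}\label{prop:maynard} Fix an admissible set $\{h_1,\dots,h_k\}$, where $k$ exceeds a certain absolute constant. Let $x$ be large, let $W=\prod_{p\le\log\log\log x}p$, and let $b$ be an integer with each $b+h_i$ prime to $W$. There are real numbers $\lambda_{d_1,\dots,d_k}\ll_k(\log x)^k$, vanishing unless $d_1\cdots d_k$ is squarefree, prime to $W$, and at most $x^{1/8}$, for which the weights
\[ w_n=\bigg(\sum_{d_i\mid n+h_i\ \forall i}\lambda_{d_1,\dots,d_k}\bigg)^2 \]
satisfy
\[ \sum_n w_n\gg x\qquad\text{and}\qquad \sum_n w_n\sum_{i=1}^k\1_{\mathbb P}(n+h_i)\ge\frac{\log k}{10}\sum_n w_n. \]
Here $n$ runs over the integers in $[x,2x)$ with $n\equiv b\pmod W$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $K_0=K\cap\Qab$ and $n_0=[K_0:\Q]$. Fix an integer $z\ge\max S$ so large that Lemma \ref{lem:galois} applies to all $\ell>z$ and
\begin{equation}\label{eq:z} \frac{rn_0}{z}\le\frac{c}{2\log z}. \end{equation}
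Take $M_z$ and $\C$ from Lemma \ref{lem:small}. Let $M_0=M_z\cap\Qab$, and choose $v$ with $M_0\subset\Q(\zeta_v)$. By Lemma \ref{lem:small}(1), there is a $u$ prime to $v$ such that $\C$ contains a proportion $\gamma\ge c/\log z$ of the automorphisms of $M_z$ that agree with $\zeta_v\mapsto\zeta_v^u$ on $M_0$. Since $\C$ fixes $K$, the map $\zeta_v\mapsto\zeta_v^u$ fixes $K_0$. None of these choices depends on $m$.

Suppose that $v\mid q$, that $q\le X$, and that $a\equiv u\pmod v$ is prime to $q$. Then $M_z\cap\Q(\zeta_q)=M_0$. Proposition \ref{prop:cheb} for $M_z(\zeta_q)/\Q$ gives
\begin{equation}\label{eq:Cap} \sum_{\substack{p\le X\\ p\equiv a\ (q)}}\1_\C(p)=\gamma\,\frac{\Li(X)}{\phi(q)}+O(X^{1/2}\log X), \end{equation}
where $\1_\C$ detects the unramified primes with Frobenius in $\C$. Now let $z<\ell\le X$. By the last part of Lemma \ref{lem:galois}, there is only one $T$ in \eqref{eq:F}, and each field occurring there is linearly disjoint from $K\Qab$ over $K$. Each of them therefore meets $\Q(\zeta_q)$ in exactly $K_0$. By \eqref{eq:dL} and \eqref{eq:disc},
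\begin{equation}\label{eq:Fap} \sum_{\substack{p\le X\\ p\equiv a\ (q)}}F_\ell(p)=\frac{rn_0}{\ell(\ell-1)}\,\frac{\Li(X)}{\phi(q)}+O(\ell X^{1/2}\log X). \end{equation}
This holds whether or not $\ell$ divides $q$.

Let $x$ be large, and put $y=(3x)^{1/100}$. For primes $p\equiv u\pmod v$, define
\[ g(p)=\1_\C(p)-\sum_{z<\ell\le y}F_\ell(p), \]
and let $g$ vanish at all other integers. Then $g\le1$. If $p\ge x$ and $g(p)>0$, then $\1_\C(p)=1$ and $F_\ell(p)<1$ for all $\ell\in(z,y]$. So by Lemmas \ref{lem:majorant} and \ref{lem:small}(2),
\begin{equation}\label{eq:gpos} \text{some $\pp$ of norm $p$ has every $i_\pp(P_j)$ free of prime factors up to $y$.} \end{equation}
Put
\[ \beta=\frac{\rad(v)}{v}\bigg(\gamma-\sum_{z<\ell\le y}\frac{rn_0}{\ell(\ell-1)}\bigg). \]
By \eqref{eq:z}, we have $\beta\ge\beta_0:=\gamma\,\rad(v)/(2v)$.

Let $q\le x^{1/2}$ be a squarefree multiple of $\rad(v)$, and let $a\equiv u\pmod{\rad(v)}$ be prime to $q$. The conditions $p\equiv a\pmod q$ and $p\equiv u\pmod v$ define a single class to a modulus whose totient is $\phi(q)v/\rad(v)$. We apply \eqref{eq:Cap} and \eqref{eq:Fap} to this class, and \eqref{eq:dL} with $L=\Q$ to the class $a\bmod q$. For every interval $I\subset[x,3x]$, this gives
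\begin{equation}\label{eq:level} \sum_{\substack{n\in I\\ n\equiv a\ (q)}}\big(g(n)-\beta\1_{\mathbb P}(n)\big)\ll y^2x^{1/2}\log x. \end{equation}
If $a$ is not prime to $q$, the sum vanishes.

Put $m'=m\binom{r}{24}$. Let $k$ be the least integer for which Proposition \ref{prop:maynard} applies and $\beta_0\log k\ge20m'$. Let $h_1<\dots<h_k$ be $v$ times the first $k$ primes exceeding $k$. These numbers form an admissible set, and $h_k-h_1\le\exp(Cm)$. For large $x$ we have $\rad(v)\mid W$, and we can choose $b\equiv u\pmod{\rad(v)}$ in Proposition \ref{prop:maynard}.

Expand the square defining $w_n$. There are at most $x^{1/4+o(1)}$ terms. Each of them either is empty or restricts $n$ to one class to a squarefree modulus $q$, where $W\mid q$ and $q\le Wx^{1/4}$. So for each $i$, \eqref{eq:level} yields
\[ \sum_n w_n\,g(n+h_i)=\beta\sum_n w_n\1_{\mathbb P}(n+h_i)+O(x^{0.78}). \]
Summing on $i$, we find that
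\begin{equation}\label{eq:weighted} \sum_n w_n\sum_{i=1}^k g(n+h_i)\ge(2m'-o(1))\sum_n w_n. \end{equation}

Apply Proposition \ref{prop:key} with $\delta=\frac1{100}$ and with $3x$ in place of $x$. It has $O(x^{0.99})$ exceptional primes. The divisor bound gives $w_n\le x^{o(1)}$, so these primes contribute at most $x^{0.99+o(1)}$ to the left side of \eqref{eq:weighted}. Since $g\le 1$, there is an $n\in[x,2x)$ for which at least $m'$ of the $n+h_i$ are nonexceptional primes $p$ with $g(p)>0$.

For each such $p$, take $\pp$ as in \eqref{eq:gpos}. No $i_\pp(P_j)$ has a prime factor up to $y$, and at most $24$ of them have a larger one. So at least $r-24$ of them are equal to $1$. By the choice of $m'$, some set $J$ of $r-24$ indices serves for $m$ of our primes.

For each $m$, some $J$ occurs for arbitrarily large $x$. This proves the final assertion of the theorem. Moreover, some $J$ occurs in this way for infinitely many $m$, and the set of primes attached to that $J$ has bounded gaps.
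\end{proof}

\section{Proof of Theorem \ref{thm:twists}}
Call $D$ \emph{exceptional} if $E_D(\Q)$ contains a locally primitive point of infinite order whose set of primes of primitive reduction does not have bounded gaps. For each exceptional $D$, fix such a point $P_D$.

Let $D_1,\dots,D_r$ be distinct squarefree integers, and let $E'$ be any quadratic twist of $E$. There is a multiquadratic field $K$ over which each $E_{D_j}$ is isomorphic to $E'$. Points of infinite order in $E_{D_1}(\Q),\dots,E_{D_r}(\Q)$ become eigenvectors in $E'(K)\otimes\Q$ for distinct characters of $\Gal(K/\Q)$, and so they are linearly independent. Also, if $\pp$ is a degree one prime of $K$ of large norm $p$, the isomorphisms reduce to isomorphisms $E_{D_j}(\F_p)\cong E'(\F_p)$. Thus indices modulo $p$ can be computed on $E'$.

\subsection{Serre curves}
Choose $A\in\GL_2(\hat\Z)$ whose reduction modulo each $\ell$ generates a nonsplit Cartan subgroup. Its eigenvalues modulo $\ell$ have order $\ell^2-1$, which never divides $4$. So $A^4$ fixes no nonzero vector modulo any $\ell$.

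Since $\rho(G_\Q)$ has index $2$, we have $A^2=\rho(\tau)$ for some $\tau\in G_\Q$. The element $\tau^2$ fixes every multiquadratic field $K$. By the Chebotarev theorem, for each $z$ there are infinitely many primes $p$ that split completely in $K$ and for which $\#E(\F_p)$ has no prime factor up to $z$. Hence (*) holds for every finite subset of $E(K)$. In particular, every point of infinite order on a twist of $E$ is locally primitive. If there were $25$ exceptional values of $D$, the points $P_D$ would contradict Theorem \ref{thm:main}.

\subsection{The general case}
Choose $S$ satisfying \eqref{eq:S} for $E$, with $K=\Q$. All quadratic twists of $E$ are isomorphic over $\Qab$. So the same $S$ satisfies \eqref{eq:S} for every twist and every multiquadratic $K$. Put $B=\prod_{\ell\in S}\ell^6$.

For exceptional $D$, let $U_D$ be the set of $\sigma\in G_\Q$ that are good for $P_D$, on the curve $E_D$, at every $\ell\in S$. It is nonempty, since $P_D$ is locally primitive. Membership in $U_D$ depends only on the affine action of $\sigma$ on the sets $\ell^{-1}P_D$ with $\ell\in S$, and this action factors through a group of order at most $B$. Hence $U_D$ has Haar measure at least $1/B$.

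Suppose that more than $48B$ values of $D$ are exceptional. Then some $\sigma_0$ lies in at least $49$ of the sets $U_D$. Among these values of $D$, choose $D_1,\dots,D_{25}$ for which the signs $\sigma_0(\sqrt{D_j})/\sqrt{D_j}$ agree. Put
\[ E'=E_{D_1},\qquad K=\Q\big(\sqrt{D_1D_2},\dots,\sqrt{D_1D_{25}}\big). \]
Then $\sigma_0\in G_K$, and the images of the $P_{D_j}$ in $E'(K)$ satisfy (**). We proved Theorem \ref{thm:main} under that hypothesis, so one of the $P_{D_j}$ is primitive modulo a set of primes with bounded gaps. This contradiction completes the proof. \qed

\section{Proof of Theorem \ref{thm:CM}}
For $p\equiv3\pmod4$ of good reduction, the curves $y^2=x^3+D^2x$ have $p+1$ points over $\F_p$. We can therefore handle the small primes $\ell$ by sifting $p+1$, in the way that Baker and Pollack sift $p-1$. We use the following consequence of \cite[Proposition 6.1]{maynard16}, which is contained in \cite[Proposition 3.1]{BP16}. Here $\omega$ counts distinct prime factors, and a family of linear functions is admissible if its product has no fixed prime divisor.

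\begin{prop}\label{prop:maynard2} Fix an admissible family $\mathcal L$ of $k\ge2$ distinct linear functions with integer coefficients and positive leading coefficients. For large $x$, there is a probability measure on the integers $n\in[x,2x)$ such that:
\begin{enumerate}
\item[\normalfont(1)] The mass at $n$ is $\ll_k x^{-1}(\log x)^k\prod_{L\in\mathcal L}4^{\omega(L(n))}$.
\item[\normalfont(2)] For $L\in\mathcal L$, the value $L(n)$ is prime with probability $\gg(\log k)/k$.
\item[\normalfont(3)] For $L\in\mathcal L$ and fixed $\eta\in(0,\frac1{25}]$, the value $L(n)$ has a prime factor below $x^\eta$ with probability $\ll\eta^2k^4(\log k)^2$.
\item[\normalfont(4)] A fixed nonconstant linear function, proportional to no member of $\mathcal L$, is prime at $n$ with probability $o(1)$.
\end{enumerate}
The constants implied in {\normalfont(2)} and {\normalfont(3)} are absolute.
\end{prop}

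\begin{proof}[Proof of Theorem \ref{thm:CM}]
Suppose that the conclusion fails for $48m+1$ values $D_j$, and choose an offending point $P_j$ on each curve $E_{D_j}\colon y^2=x^3+D_j^2x$. Each $x(P_j)$ is positive; let $\xi_j>1$ be its squarefree part. Let $v$ be $48$ times the product of the primes $\ell\ge5$ dividing $\prod_jD_j\xi_j$.

Put $s_3=-1$, and choose signs $s_\ell$ independently at random for the other primes $\ell\mid v$. For each $j$, the product $\prod_{\ell\mid\xi_j}s_\ell$ equals $-1$ with probability at least $\frac12$. So we can fix the signs, and relabel, in such a way that this happens for $j=1,\dots,r$, where $r=24m+1$.

Choose $u$ prime to $v$ as follows. Take $u\equiv1\pmod3$. Take $u\equiv7\pmod{16}$ if $s_2=1$, and $u\equiv3\pmod{16}$ otherwise. For each $\ell\ge5$ dividing $v$, take
\[ \leg{u}{\ell}=(-1)^{(\ell-1)/2}s_\ell,\qquad u\not\equiv-1\pmod\ell. \]
This is possible because each value of the Legendre symbol is taken on at least two classes. By quadratic reciprocity, every prime $p\equiv u\pmod v$ has $\leg{-1}{p}=-1$ and $\leg{\ell}{p}=s_\ell$ for all $\ell\mid v$. The largest power of $2$ dividing $u+1$ is some $T\in\{4,8\}$, and $(u+1)/T$ is prime to $v$.

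Let $p\equiv u\pmod v$ be large, and let $j\le r$. The only point of order $2$ in $E_{D_j}(\F_p)$ is $(0,0)$. The duplication formula $x(2R)=\big((x(R)^2-D_j^2)/2y(R)\big)^2$ shows that $P_j\notin2E_{D_j}(\F_p)$, since $\leg{\xi_j}{p}=-1$. Hence
\begin{equation}\label{eq:odd} \text{the index of $\langle P_j\rangle$ in $E_{D_j}(\F_p)$ is an odd divisor of $p+1$.} \end{equation}

The sign $\epsilon_j=\leg{D_j}{p}$ is the same for all these $p$. Put $c_j=\sqrt{\epsilon_jD_j}$ and $K=\Q(c_1,\dots,c_r)$. Every such $p$ splits completely in $K$, and in particular $\sqrt{-1}\notin K$. The map $(x,y)\mapsto(x/c_j^2,y/c_j^3)$ is an isomorphism over $K$ from $E_{D_j}$ to $E_1$. The images of $P_1,\dots,P_r$ in $E_1(K)$ belong to distinct characters of $\Gal(K/\Q)$, so they are independent. Thus Proposition \ref{prop:key} applies to them.

Let $\kappa$ be large in terms of $m$. For $1\le i\le\kappa$, put
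\[ a_i=u+iv\cdot(2\kappa)!,\qquad L_i(n)=vn+a_i,\qquad \tilde L_i(n)=\frac{L_i(n)+1}{T}. \]
These $2\kappa$ functions form an admissible family. Indeed, their values are prime to $v$. Modulo a prime $\ell\nmid v$, so that $\ell\ge5$, they have at most two roots between them if $\ell\le2\kappa$, and at most $2\kappa$ roots otherwise.

Choose $n$ according to Proposition \ref{prop:maynard2}, and consider the following conditions:
\begin{enumerate}
\item[(i)] $L_i(n)$ is prime for at least $m$ values of $i$,
\item[(ii)] no $L_i(n)$ or $\tilde L_i(n)$ has a prime factor below $x^\eta$,
\item[(iii)] every prime in $[L_1(n),L_\kappa(n)]$ is one of the $L_i(n)$.
\end{enumerate}
By (2), the expected number of prime $L_i(n)$ is at least $m$ once $\kappa$ is large. Since this number never exceeds $\kappa$, condition (i) has probability at least $1/\kappa$. By (3), we can fix $\eta>0$ so that (ii) fails with probability at most $1/(3\kappa)$. If $a\in[a_1,a_\kappa]$ is not one of the $a_i$, then either $vn+a$ is proportional to none of our functions, or $a=a_i+1$ for some $i$ and $vn+a$ is even. So by (4), condition (iii) fails with probability $o(1)$.

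Thus (i)--(iii) hold together with probability at least $1/(2\kappa)$. By (1), each $n$ satisfying (ii) has mass $O(x^{-1}(\log x)^{2\kappa})$. So there are $\gg x/(\log x)^{2\kappa}$ integers $n\in[x,2x)$ satisfying all three conditions.

Apply Proposition \ref{prop:key} with $3vx$ in place of $x$, and with $\delta=\min\{\eta/2,\frac1{100}\}$. Only $O(x^{1-\delta})$ values of $n$ make some $L_i(n)$ an exceptional prime. So for large $x$ we can choose an $n$ satisfying (i)--(iii) for which this does not happen. Let $p_1<\dots<p_m$ be the first $m$ primes among the $L_i(n)$. They are consecutive primes, and $p_m-p_1\le a_\kappa-a_1$.

Let $p$ be one of them. By \eqref{eq:odd} and (ii), every prime factor of the index of $P_j$ modulo $p$ is at least $x^\eta>(3vx)^\delta$. Proposition \ref{prop:key} now shows that at most $24$ of the $P_j$ fail to be primitive modulo $p$. Since $r=24m+1$, some $P_j$ is primitive modulo all of $p_1,\dots,p_m$. One value of $j$ occurs for arbitrarily large $x$, contrary to the choice of $P_j$.
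\end{proof}

\end{document}
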